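\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Higher energies and expansion]{Higher energies and expansion in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of small subsets of a prime field under the polynomial $x+y^2$. Incidence estimates for parabolas and for lines in three-space are used to bound higher additive energies of a set and of its set of squares.

For $A\subset\Fp$ with $|A|\le p^{1/2}$ we deduce that $|\{a+b^2:a,b\in A\}|\ge |A|^{766/591-o(1)}$. The exponent is $1.2961\ldots$. The best published exponents were $49/38=1.2894\ldots$ in prime fields and $75/58=1.2931\ldots$ over the reals.
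\end{abstract}

\maketitle

\section{Introduction}

A polynomial $f(x,y)$ over a field is called an expander if $|f(A,A)|$ exceeds $|A|$ by a fixed power of $|A|$ for all sets $A$ that are not too large. The simplest example is $x+y^2$, whose image is
\[A+A^2,\qquad A^2=\{a^2:a\in A\}.\]
(We write $X\lesssim Y$ if $X\le CY$, and $X\lessapprox Y$ if $X\le C(\log 2N)^CY$. Here $C$ is an absolute constant and $N$ is the size of the set under study.)

Over the reals, Elekes, Nathanson and Ruzsa (\cite{ENR}) deduced $|A+A^2|\gtrsim|A|^{5/4}$ from the Szemer\'edi--Trotter theorem. Li and Roche-Newton (\cite{LRN}) raised the exponent to $24/19$ with the third energy method of Schoen and Shkredov (\cite{SS}), and Stevens and Warren (\cite{SW}) reached $49/38$. Work of Bloom (\cite{Bl}), Cushman (\cite{Cu}), and Zhang, Wang and Zeng then led to
\[|A+A^2|\gtrapprox|A|^{75/58};\]
see Zhi (\cite{Z2}). The underlying inequality has since been refined for the sum of a set with itself (\cite{RSP}). A two-set form of that refinement would give the exponent $1.2938\ldots$.

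Now let $A\subset\Fp$ with $p$ prime and $|A|\le p^{1/2}$. Pudl\'ak (\cite{Pu}) proved expansion with an unspecified exponent. Hart, Li and Shen (\cite{HLS}) gave the first explicit bound,
\[|A+A^2|\gtrsim|A|^{147/146}.\]
Pham, Vinh and de Zeeuw (\cite{PVZ}) later obtained the exponent $6/5$. Recently Lewko (\cite{Le}), and independently Miao and Xie (\cite{MX}), proved the Szemer\'edi--Trotter theorem in prime fields. Zhi (\cite{Z1}) used it to carry the exponent $49/38$ over to $\Fp$.

We prove in the same range that
\[|A+A^2|\gtrapprox|A|^{766/591}\]
(Theorem \ref{main}). The bound then holds over $\mathbb R$ and $\mathbb C$ as well. It remains well short of the exponent $3/2$, which is the most one could hope for in this range (Remark \ref{short}).

The arguments giving $49/38$ and $75/58$ count triples modulo translation, and they use incidence geometry only through third moments. We also count quadruples, which requires a fourth moment. Section 2 supplies the moment estimates, using the fact that the function is a square. Section 3 contains the counting argument.

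\section{Sum-product estimates}

Throughout, $p$ is an odd prime.

\subsection{Rich parabolas}

Given a set of points, call a curve \emph{$k$-rich} if it contains at least $k$ of them. We first recall Lewko's theorem.

\begin{theorem}[\cite{Le}, Theorem 1]\label{lewko}
Any $m$ points and $n$ lines in $\Fp^2$ have at most $3(mn)^{2/3}+m+n+2mn/p$ incidences.
\end{theorem}

In particular, if $m\le p$ and $k\ge4$, there are $\lesssim m^2/k^3+m/k$ lines that are $k$-rich. We need the analogue for parabolas, which over the reals is a case of the Pach--Sharir bound (\cite{PS}). Related point--curve estimates appear in \cite{LQ,MW}. The proof below adapts Lewko's auxiliary polynomial, and uses a length estimate familiar from the theory of zero estimates (\cite{Ph}).

\begin{theorem}\label{parabolas}
Let $\mathcal P$ be a set of $m\le p$ points in $\Fp^2$, and let $k\ge3$. The number of $k$-rich curves $y=ax^2+bx+c$ is $\lesssim m^3/k^5+m/k$.
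\end{theorem}

\begin{proof}
Two of these curves share at most two points. This gives the bound $m^3$, which suffices for $k\le136$. If $k\ge2\sqrt m$, it shows that $\lfloor 2m/k\rfloor+1$ rich curves would cover more than $m$ points. So assume $136<k<2\sqrt m$, and put
\[e=\lceil 200m/k^2\rceil,\qquad d=\lfloor ke/3\rfloor.\]
Then $e\le204m/k^2$, $2d<\min(ke,p)$ and $d^2\ge12me$.

Let $\Bbbk$ be the algebraic closure of $\Fp$. The relation $y=at^2+bt+c$ identifies the rings $\Bbbk[t,a,b,c]$ and $\Bbbk[t,y,a,b]$. Consider the polynomials $G(t;a,b,c)$ which, in the second set of variables, have degree at most $d$ in $(t,y)$ and at most $e$ in $(a,b)$. They form a space of dimension greater than $d^2e^2/4\ge3me^3$. For each $(x_0,y_0)\in\mathcal P$ we require
\begin{equation}\label{radial}
(t-x_0)^e\ \big|\ G(t;a,b,y_0-ax_0^2-bx_0)\quad\text{in }\Bbbk[t,a,b].
\end{equation}
The coefficient of $(t-x_0)^j$ on the right has degree at most $e+j$ in $(a,b)$, so this is at most $3e^3$ linear conditions per point. Fix a nonzero solution $G$ of least total degree.

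If $(a,b,c)$ is $k$-rich, then $G(t;a,b,c)$ has degree at most $2d$ in $t$ and at least $ke$ zeros with multiplicity. Hence some irreducible factor of $G$ vanishes at $(a,b,c)$ identically in $t$.

\emph{Factors free of $t$.} Let $H(a,b,c)$ be such a factor. By minimality $G/H$ violates (\ref{radial}) at some $(x_0,y_0)\in\mathcal P$. This forces $H$ to be proportional to $ax_0^2+bx_0+c-y_0$. There are therefore at most $e$ such factors, and each accounts only for curves through one point. The map $(x,y)\mapsto(x,(y-y_0)/(x-x_0))$ turns the $k$-rich curves through $(x_0,y_0)$ into distinct $(k-1)$-rich lines. By Theorem \ref{lewko} these factors contribute $\lesssim em^2/k^3\lesssim m^3/k^5$.

\emph{Factors involving $t$.} Let $R$ be the product of the remaining distinct factors, if there are any. Let $\partial$ be the derivative in $t$ with $a,b,c$ fixed. In the variables $t,y,a,b$ it is $\partial_t+(2at+b)\partial_y$. Since $2d<p$, the polynomials $R$ and $\partial R$ are coprime.

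Work over the field $\Bbbk(t)$, and embed affine three-space in $\mathbb P^1\times\mathbb P^2$ by the coordinates $(y;a,b)$. Then $\partial^jR$ has bidegree at most $(d,e+j)$. The affine locus $R=\partial R=0$ is a union of irreducible curves $V$, with intersection multiplicities $\lambda_V$. Let $u_V$ and $v_V$ be the degrees of $V$ with respect to $\mathbb P^1$ and $\mathbb P^2$. B\'ezout's theorem gives
\begin{equation}\label{bezout}
\sum_V\lambda_Vu_V\le2e^2,\qquad\sum_V\lambda_Vv_V\le3de.
\end{equation}
Every rich triple not yet counted is a zero of all the $\partial^jR$, and so lies on some $V$. There are two cases.

Case (1): Some $\partial^jR$ does not vanish on $V$. Take $j$ least, so that $2\le j\le2d<p$. Then $V$ contains at most $du_V+(e+j)v_V$ of our triples.

We claim that $\lambda_V\ge j-1$. Let $(\mathcal O,\mathfrak m)$ be the local ring of three-space along $V$. By the Leibniz rule the sets
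\[\mathfrak q_i=\{f\in\mathcal O:\partial^lf\in\mathfrak m\text{ for }0\le l<i\}\]
are ideals. The element $g=\partial^{j-1}R$ satisfies $g\in\mathfrak m$ and $\partial g\notin\mathfrak m$, so $g^i\in\mathfrak q_i\setminus\mathfrak q_{i+1}$ for $i<p$. Since $R,\partial R\in\mathfrak q_{j-1}$, the length $\lambda_V$ of $\mathcal O/(R,\partial R)$ is at least $j-1$, as claimed.

Thus $V$ contains at most $\lambda_V(du_V+3ev_V)$ of our triples. By (\ref{bezout}) the total is at most $11de^2\lesssim m^3/k^5$.

Case (2): Every $\partial^jR$ vanishes on $V$. Write $R=\sum_it^iH_i(a,b,c)$. As $\deg_tR<p$, every $H_i$ vanishes on $V$. The common zeros of the $H_i$ lie in the locus $R=\partial R=0$, so $V$ is the base change of an irreducible curve $V_0\subset\Bbbk^3$. Since $t$ is transcendental, the form $at^2+bt+c$ vanishes at no point at infinity of $V_0$. Hence $u_V=\deg V_0$.

Each point of $\mathcal P$ defines a plane in $(a,b,c)$-space. At most two of these planes contain $V_0$, and each of the others meets it in at most $u_V$ points. So $V_0$ contains at most $u_Vm/(k-2)$ rich triples. By (\ref{bezout}) the total is $\lesssim e^2m/k\lesssim m^3/k^5$.
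\end{proof}

\subsection{Sums of two squares}

We use the following prime field form of the Guth--Katz theorem (\cite{GK}). The case $k=2$ is due to Koll\'ar, and the case $k\ge3$ to Pham, Shen, Tran and Xue.

\begin{theorem}[\cite{Ko}, Corollary 40; \cite{PSTX}, Theorem 1.4]\label{gk}
Consider $n<p^2/6$ lines in $\Fp^3$. Suppose that, over $\overline{\mathbb F}_p$, each plane contains at most $4\sqrt n$ of them and each quadric at most $8\sqrt n$. Then for $k\ge2$ the number of points lying on at least $k$ of the lines is $\lesssim n^{3/2}/k^2+n/k$.
\end{theorem}

The corollary below follows from the Elekes--Sharir reduction in its bipartite form (compare \cite{GK,Ma}).

\begin{Corollary}\label{squares}
Let $U,W\subset\Fp$ with $1\le M=|U||W|\le p/4$. The equation
\[(w_1-u_1)^2+(w_2-u_2)^2=(w_3-u_3)^2+(w_4-u_4)^2\]
has $\lesssim M^3\log 2M$ solutions with $u_i\in U$ and $w_i\in W$.
\end{Corollary}

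\begin{proof}
Put $Q(x)=x_1^2+x_2^2-x_3^2-x_4^2$. To $x\in\Fp^4$ attach the line
\[\ell_x=\{(t,\ (x_1+x_3)t+x_2+x_4,\ (x_4-x_2)t+x_1-x_3)\}.\]
Distinct points give distinct lines, and $\ell_x,\ell_{x'}$ are coplanar exactly when $Q(x-x')=0$. Take the lines $\ell_x$ with
\[x\in(W\times U\times W\times U)\cup(U\times W\times U\times W).\]
Their number $n$ lies between $M^2$ and $2M^2$, and it suffices to count coplanar pairs.

The parameters of a family of pairwise coplanar lines lie in a coset of a totally isotropic subspace. One of the projections $(x_1,x_2)$ and $(x_1,x_4)$ is injective on that subspace. Indeed, otherwise it contains nonzero null vectors $(0,0,v_3,v_4)$ and $(0,v_2',v_3',0)$, whose inner product $-v_3v_3'$ is nonzero. Hence at most $2M$ of our lines lie in one plane, or pass through one point of projective space.

It follows that a singular quadric contains at most $4M$ of the lines. A ruling of a smooth quadric is a conic in Pl\"ucker coordinates, so its parameters $x$ lie on an irreducible curve of degree at most two. Some coordinate is nonconstant on that curve, so the ruling contains at most $2(|U|+|W|)\le4M$ of the lines. Thus Theorem \ref{gk} applies.

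Equal or parallel pairs number at most $2Mn$. The other coplanar pairs number
\[\lesssim\sum_{2\le k\le2M}k\Big(\frac{M^3}{k^2}+\frac{M^2}{k}\Big)\lesssim M^3\log2M.\qedhere\]
\end{proof}

\subsection{Energies of a set and of its squares}

Fix $N\ge2$ and give $\Fp$ the measure $\mu(X)=|X|/N$. Integrals, convolutions and the norms $\|\cdot\|_q$ refer to $\mu$. For $|X|\le N$ put
\[\rho_X(z)=1_X*1_{-X}(z)=N^{-1}|X\cap(X+z)|.\]
Following Bloom (\cite{Bl}), we call the least $\kappa$ such that
\[\|1_X*f\|_3\le\kappa^{1/3}\|f\|_{3/2}\quad\text{for all }f\]
the \emph{control} of $X$. It is the same for $X$ and $-X$, and does not increase on passing to a subset. Convolution with $1_X$ is a contraction on $L^1$ and on $L^\infty$. By the Riesz--Thorin theorem it therefore has norm at most $\kappa^{1/4}$ from $L^{4/3}$ to $L^2$, and from $L^2$ to $L^4$. Consequently
\begin{equation}\label{interp}
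\|\rho_X\|_3\le\kappa^{1/3},\qquad\|\rho_X*f\|_4\le\kappa^{1/2}\|f\|_{4/3}.
\end{equation}

\begin{definition}
A \emph{$q$-layer} $(G,Y,\Delta)$ of $X$ consists of a symmetric set $G\subset X\times X$, its set of differences $Y$, and a number $\Delta>0$, with the following properties.
\begin{itemize}
\item Each element of $Y$ is the difference of between $\Delta N$ and $2\Delta N$ pairs of $G$.
\item $\Delta\,\mu(Y)^{1/q}\gtrapprox\|\rho_X\|_q$.
\item Each $x\in X$ has degree $\lessapprox|G|/N$ in $G$.
\end{itemize}
We call $X$ \emph{regular} if $N\lessapprox|X|\le N$ and $X$ has a $q$-layer for each $q\in\{4/3,\,3/2,\,5/3,\,5\}$.
\end{definition}

The next lemma is a regularisation of the kind used in \cite{RS,SW}.

\begin{lemma}\label{regular}
If $N\lessapprox|X_0|\le N$, then $X_0$ has a regular subset of size at least $|X_0|/2$.
\end{lemma}

\begin{proof}
Let $\Phi(X)$ be the product of the four norms $\|\rho_X\|_q$, so that $N^{-8}\le\Phi\le1$ on nonempty subsets. Put $\epsilon=c/\log2N$ with $c$ small. Starting from $X_0$, delete at most an $\epsilon$-fraction of the current set whenever this can halve $\Phi$. After $O(\log N)$ steps we stop at a set $X$ with $|X|\ge|X_0|/2$.

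Fix $q$. The weights $w(x)=\sum_{x'\in X}\rho_X(x-x')^{q-1}$, for $x\in X$, have sum $N^2\|\rho_X\|_q^q$. Remove the elements whose weight exceeds $1/\epsilon$ times the average. The remaining set $X'$ has $\|\rho_{X'}\|_q\ge\|\rho_X\|_q/2$.

Choose a dyadic level $Y=\{\Delta\le\rho_{X'}<2\Delta\}$ with $\Delta^q\mu(Y)\gtrapprox\|\rho_X\|_q^q$. Let $G$ consist of the pairs in $X'\times X'$ with difference in $Y$. The degree of $x\in X'$ is at most $w(x)/\Delta^{q-1}\lessapprox N\Delta\mu(Y)\le|G|/N$.
\end{proof}

Part (1) of the next theorem is Bloom's decomposition (\cite{Bl}), carried over to $\Fp$ in \cite{Z1}. We include its proof for completeness.

\begin{theorem}\label{energies}
Let $S\subset\Fp$ have $N\le p^{1/2}/2$ elements with distinct squares, and write $|S+S^2|=KN$. There are regular sets $A\subset S$ and $B\subset S^2$, with controls $\alpha$ and $\beta$, such that:
\begin{enumerate}
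\item $\alpha\beta\lessapprox N^{-1}$;
\item $\big(\int_{z\ne0}\rho_A^5\big)\big(\int\rho_B^5\big)^2\lessapprox N^{-2}$;
\item $\int_Z\rho_A^4\lessapprox K^2N^{-1}\|\rho_A\|_2^2$ whenever $|Z|\le N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We arrange (2) first and then (1). Both are inherited by subsets, so Lemma \ref{regular} can be applied afterwards. Part (3) will hold for every $A\subset S$ with $|A|\gtrapprox N$.

\emph{Part (2).} Take a regular set $X\subset S^2$ with a $5$-layer $(G,Y,\Delta)$. The elements of degree at least $|G|/2N$ carry at least half of the total degree, so there are $\gtrapprox N$ of them. Let $S_1\subset S$ be the set of their square roots. For each $s\in S_1$ there are at least $\Delta|Y|/2$ elements $z\in Y$ with $s^2-z\in X$.

Let $Y_1=\{h\ne0:\Delta_1\le\rho_{S_1}(h)<2\Delta_1\}$ be any dyadic level. Consider the $n=|Y_1||Y|^2$ curves
\[\{(s^2-z,\ (s+h)^2-z'):s\in\Fp\},\qquad(h,z,z')\in Y_1\times Y\times Y.\]
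Taking $s,s+h\in S_1$, we see that they contain on average at least $k=N\Delta_1\Delta^2/4$ points of $X\times X$. Let $y$ be the first coordinate and $x$ the second minus the first. The curves become
\[y=\Big(\frac{x-h^2-z+z'}{2h}\Big)^2-z,\]
and each occurs at most twice. Each contains at most $2N$ points of $X\times X$.

Theorem \ref{parabolas} therefore shows that $\lesssim N^6/l^5$ of them are $l$-rich, for $l\ge3$. If $k\ge6$, summing over dyadic $l\ge k/2$ gives $nk^5\lesssim N^6$. If $k<6$ this is trivial, since $n\le N^6$. Thus
\[\Delta_1^5\mu(Y_1)\big(\Delta^5\mu(Y)\big)^2\lesssim N^{-2}.\]
Summing over the levels $Y_1$ proves (2) for all $A\subset S_1$ and $B\subset S_1^2$.

\emph{Part (1).} For nonempty $X$ with $|X|\le N$, put
\[D(X)=\max_{U,W\ne\emptyset}\frac{|\{(u,w)\in U\times W:w-u\in X\}|^3}{|U|^2|W|^2}\ge1.\]
The control of $X$ is $\lessapprox D(X)/N^2$. To see this, consider $\sum_{w-u\in X}f(u)g(w)$, where $f,g\ge0$ and $\sum f^{3/2}=\sum g^{3/2}=1$. Values of $f$ or $g$ below $N^{-2}$ contribute $O(1)$, by the inequalities of Young and H\"older. Each of the $O(\log^2 2N)$ remaining pairs of dyadic levels contributes $\lesssim D(X)^{1/3}$.

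Let $X\subset S_1$, and let $U,W$ attain $D(X)$, with $E$ pairs. Put $M=|U||W|$. By dyadic pigeonholing there are $X'\subset X$ and $\tau$ such that $\tau|X'|\gtrapprox E$ and each element of $X'$ has at least $\tau$ representations $w-u$. We claim that
\begin{equation}\label{piece}
D(X'^2)\lessapprox|X'|^3/D(X).
\end{equation}
Let $U',W',E',M'$ be the corresponding data for $X'^2$. Theorem \ref{lewko}, for the points $(w,w'-w^2)$ and the lines $y=-2ux+u^2+u'$, gives
\[\tau E'\lesssim(MM')^{2/3}+|W||W'|+|U||U'|+MM'/p.\]
We have $\tau\le\min(|U|,|W|,M/|X'|)$ and $E'\le\min(M',|X'||U'|,|X'||W'|)$. Hence
\[(\tau E')^2\le MM'\min(|U||U'|,|W||W'|).\]
So either $(\tau E')^3\lesssim(MM')^2$, which gives (\ref{piece}), or $\tau E'\lesssim MM'/p$. In the latter case we use $E'^2\le|X'|^2M'$ and $E^2\le N^2M$ to get
\[D(X'^2)\le\frac{|X'|^2E'}{M'}\lessapprox\frac{|X'|^3M}{Ep}\le\frac{|X'|^3}{D(X)}\cdot\frac{N^2}{p}.\]
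This gives (\ref{piece}) again.

Starting with $X=S_1$, remove such pieces $X'$ until at least half of $S_1$ is gone. Let $A$ be the set just before the last removal, and let $B$ be the set of squares of all removed elements. The function $D^{1/3}$ is monotone and subadditive, so (\ref{piece}) yields $D(A)D(B)\lessapprox N^3$. This proves (1).

\emph{Part (3).} We may assume that $\Delta\le\rho_A<2\Delta$ on $Z$. Let $\psi(y)$ count the pairs $(z,a)\in Z\times A$ with $a-z\in A$ and $(a-z)^2=y$. Then $\int\psi\ge\Delta|Z|$, and Corollary \ref{squares} gives $\|\psi*\psi\|_2^2\lessapprox|Z|^3$. The function $\psi*1_A$ is supported on $S+S^2$. Two applications of Cauchy--Schwarz give
\[(\Delta|Z|)^4\lessapprox K^2\|\psi*1_A\|_2^4\le K^2\|\psi*\psi\|_2^2\|\rho_A\|_2^2\lessapprox K^2|Z|^3\|\rho_A\|_2^2.\]
Dividing by $N|Z|^3$ proves (3).
\end{proof}

\section{On the expander $x+y^2$ in prime fields}

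This section proves our main result.

\begin{theorem}\label{main}
Let $p$ be prime, and let $A\subset\Fp$ be nonempty with $|A|\le p^{1/2}$. Then
\[|A+A^2|\gtrapprox|A|^{766/591}.\]
\end{theorem}

We need one more ingredient, which uses only the additive group. It bounds a low moment of $\rho_A$ in terms of the mixed fourth moment
\[\M=\int\rho_A^2\rho_B^2.\]
From now on we abbreviate $a_q=\|\rho_A\|_q$ and $b_q=\|\rho_B\|_q$.

\begin{theorem}\label{additive}
Let $A,B$ be regular sets with controls $\alpha,\beta$, and suppose that $|A+B|\le KN$. Then
\[a_{5/3}^{30}\lessapprox\M^9K^{66}\alpha^{19}\beta^{17}.\]
\end{theorem}

Assume these hypotheses, and fix the layers of $A$ and $B$. Choose $L\lessapprox1$ so that the uniform distributions on $A$ and $B$, and the marginals of the uniform distribution on each layer, have point masses at most $L/N$. Define the popular sums
\[P=\{s:1_A*1_B(s)\ge(100L^2K)^{-1}\},\]
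so that $1_P\lessapprox K\,1_A*1_B$. At most $N^2/100L^2$ pairs of $A\times B$ have sum outside $P$. Hence
\begin{equation}\label{popular}
\Pr(a+b\notin P)\le1/100
\end{equation}
whenever $a\in A$ and $b\in B$ are independent and have any of these distributions. For a set $Y$ put
\[\Sigma(Y)=\int_Y1_P*1_{-P}=N^{-2}|\{(s,s')\in P\times P:s-s'\in Y\}|.\]

We bound $\Sigma(Y)$ from below and from above. The first of the two lower bounds is the familiar count of triples (\cite{SS,RS,Cu}). The second counts quadruples.

\begin{lemma}\label{lower}
Let $(G,Y,\Delta)$ be one of the layers of $A$, and put $g=\Delta\mu(Y)$. Then
\begin{align}
g^2&\lessapprox\alpha^{2/3}\beta^{1/3}\,\Sigma(Y),\label{triples}\\
g^3b_{3/2}^2&\lessapprox\M K^2\beta\,a_{3/2}^2\,\Sigma(Y).\label{quads}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{popular}) there are $\gtrapprox gN^3$ triples $(a,a',b)\in G\times B$ with $a+b,a'+b\in P$. The map $(a,a',b)\mapsto(a+b,a'+b)$ sends them into a set of size $N^2\Sigma(Y)$. Two triples with the same image differ by $(z,z,-z)$. By (\ref{interp}) the number of such pairs is at most
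\[N^4\int\rho_A^2\rho_B\le N^4\alpha^{2/3}\beta^{1/3}.\]
Cauchy--Schwarz now gives (\ref{triples}).

Let $(G',Y',\Delta')$ be the $3/2$-layer of $B$, and put $g'=\Delta'\mu(Y')$. Define
\[v(s,s')=|\{y\in Y':s+y\in P,\ s'+y\in P\}|.\]
Sum over all triples, grouping the terms by the value of $b+y$. H\"older's inequality and the control of $B$ give
\begin{align*}
\sum_{a,a'\in A,\ b\in B}v(a+b,a'+b)&=N^4\int(1_P*1_{-A})^2(1_B*1_{Y'})\\
&\lessapprox N^4K^2\|1_B*\rho_A\|_3^2\|1_B*1_{Y'}\|_3\\
&\le N^4K^2\beta\,a_{3/2}^2\,\mu(Y')^{2/3}.
\end{align*}

Choose $(a,a',b,b')$ uniformly from $G\times G'$. The triple $(a,a',b)$ has point masses at most $L/(gN^3)$. So the mean $\bar v$ of $v(a+b,a'+b)$ satisfies
\[\bar v\lessapprox Ng^{-1}K^2\beta\,a_{3/2}^2\,\mu(Y')^{2/3}.\]
By (\ref{popular}) and Markov's inequality, at least $gg'N^4/3$ of the quadruples satisfy both
\[\{a,a'\}+\{b,b'\}\subset P\qquad\text{and}\qquad v(a+b,a'+b)\le2\bar v.\]
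The map $(a,a',b,b')\mapsto(a+b,a'+b,b'-b)$ sends these into a set of size at most $2\bar vN^2\Sigma(Y)$. Two quadruples with the same image differ by $(z,z,-z,-z)$, and there are at most $N^5\M$ such pairs. By Cauchy--Schwarz,
\[g^3g'^2\lessapprox\M K^2\beta\,a_{3/2}^2\,\mu(Y')^{2/3}\,\Sigma(Y).\]
Since $g'\mu(Y')^{-1/3}\gtrapprox b_{3/2}$, this is (\ref{quads}).
\end{proof}

Both upper bounds start from Cushman's device (\cite{Cu}) of expanding two popular sums at once. The second also regroups a sum of three variables, so as to bring in the low moment $a_{6/5}$.

\begin{lemma}\label{upper}
For every layer $(G,Y,\Delta)$ of $A$,
\begin{align}
\Sigma(Y)&\lessapprox K^2\beta^{1/2}a_{4/3}\,\mu(Y)^{3/4},\label{upone}\\
\Sigma(Y)&\lessapprox K^2\alpha^{1/2}a_{6/5}\,b_{3/2}\,\big(\mu(Y)/\Delta\big)^{1/2}.\label{uptwo}
\end{align}
\end{lemma}

\begin{proof}
We have $\Sigma(Y)\lessapprox K^2\int_Y\rho_A*\rho_B$. So (\ref{upone}) follows from H\"older's inequality and (\ref{interp}). We also have
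\[\int_Y\rho_A*\rho_B=\int(1_A*1_Y)(1_A*\rho_B)\le\|1_A*1_Y\|_{3/2}\,\alpha^{1/3}b_{3/2}.\]
To prove (\ref{uptwo}) it remains to show, with $g=\Delta\mu(Y)$, that
\begin{equation}\label{regroup}
\Delta\|1_A*1_Y\|_{3/2}\lessapprox g^{1/2}\alpha^{1/6}a_{6/5}.
\end{equation}

Let $D_j=\{2^{-j-1}<\rho_A\le2^{-j}\}$. Only $O(\log N)$ of these sets are nonempty. Let $N^2h_j(w)$ be the number of triples $(a,a',a'')\in G\times A$ with
\[a-a'+a''=w,\qquad a''-a'\in D_j.\]
Then $\Delta\,1_A*1_Y\le\sum_jh_j$. The degree bound for $G$ gives
\[\|h_j\|_1\lessapprox g\,2^{-j}\mu(D_j).\]
Dropping the condition $(a,a')\in G$ gives $h_j\le1_A*(\rho_A1_{D_j})$, and so
\[\|h_j\|_3\le\alpha^{1/3}2^{-j}\mu(D_j)^{2/3}.\]
Therefore
\[\|h_j\|_{3/2}\le\|h_j\|_1^{1/2}\|h_j\|_3^{1/2}\lessapprox g^{1/2}\alpha^{1/6}2^{-j}\mu(D_j)^{5/6}\lesssim g^{1/2}\alpha^{1/6}a_{6/5}.\]
Summing over $j$ proves (\ref{regroup}).
\end{proof}

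\begin{proof}[Proof of Theorem \ref{additive}]
We use three layers of $A$. For the $5/3$-layer, (\ref{triples}) and (\ref{uptwo}) give
\begin{equation}\label{one}
a_{5/3}^{5/2}\lessapprox K^2\alpha^{7/6}\beta^{1/3}a_{6/5}\,b_{3/2}.
\end{equation}
For the $3/2$-layer, multiply (\ref{triples}) by (\ref{quads}) and apply (\ref{uptwo}) twice. Since $\Delta^6\mu(Y)^4\gtrapprox a_{3/2}^6$, we get
\begin{equation}\label{two}
a_{3/2}^4\lessapprox\M K^6\alpha^{5/3}\beta^{4/3}a_{6/5}^2.
\end{equation}
For the $4/3$-layer, (\ref{quads}) and (\ref{upone}) give
\begin{equation}\label{three}
a_{4/3}^2\,b_{3/2}^2\lessapprox\M K^4\beta^{3/2}a_{3/2}^2.
\end{equation}

By H\"older's inequality, $a_{6/5}^3\le a_1a_{4/3}^2\le a_{4/3}^2$. Using this on the left of (\ref{three}), and (\ref{two}) on the right, we find
\[(a_{6/5}\,b_{3/2})^2\lessapprox\M^{3/2}K^7\alpha^{5/6}\beta^{13/6}.\]
Inserting this in the twelfth power of (\ref{one}) proves the theorem.
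\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the given set is large. Choose a subset $S$ with distinct squares whose size $N$ is half that of the given set, rounded down. Write $|S+S^2|=KN$. We must show that $K\gtrapprox N^{175/591}$. From now on $A$ and $B$ denote the sets provided by Theorem \ref{energies}.

\emph{A lower bound for $\M$.} By Cauchy--Schwarz, H\"older and (\ref{interp}),
\[K^{-1}\lessapprox\|1_A*1_B\|_2^2=\int\rho_A\rho_B\le a_{5/3}\,b_{5/2}\le a_{5/3}\,b_{5/3}^{1/4}\beta^{1/4}.\]
Raise this to the power $120$, and apply Theorem \ref{additive} to both $(A,B)$ and $(B,A)$. The result is
\[\M^{45}K^{450}\alpha^{93}\beta^{117}\gtrapprox1.\]
The same holds with $\alpha$ and $\beta$ exchanged. Taking weighted geometric means, we obtain
\begin{equation}\label{Mlower}
\M K^{10}(\alpha\beta)^{7/3}(\alpha/\beta)^t\gtrapprox1\qquad(|t|\le4/15).
\end{equation}

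\emph{An upper bound for $\M$.} Let $Z$ consist of $N$ points at which $\rho_A$ is largest. Outside $Z$ we have $\rho_A^3\le\int_Z\rho_A^3\le\alpha$. Therefore
\[\int_{\Fp\setminus Z}\rho_A^2\rho_B^2\le\Big(\int_{\Fp\setminus Z}\rho_A^6\Big)^{1/3}\beta^{2/3}\le(\alpha\beta)^{2/3}\lessapprox N^{-2/3}.\]
The point $0$ contributes at most $N^{-1}$ to $\M$. There are now two cases.

Suppose first that $Z\setminus\{0\}$ carries less than half of $\M$. Then $\M\lessapprox N^{-2/3}$, and (\ref{Mlower}) with $t=0$ gives $K\gtrapprox N^{3/10}$. This is more than we need.

Otherwise H\"older's inequality and parts (2) and (3) of Theorem \ref{energies} give
\begin{align*}
\M^{19}&\lesssim\Big(\int_Z\rho_A^4\Big)^7\Big(\int\rho_B^3\Big)^6\Big(\int_{z\ne0}\rho_A^5\Big)^2\Big(\int\rho_B^5\Big)^4\\
&\lessapprox K^{14}a_2^{14}\beta^6N^{-11}.
\end{align*}
By H\"older's inequality and Theorem \ref{additive},
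\[a_2^{48}\le a_{5/3}^{30}\,a_3^{18}\lessapprox\M^9K^{66}\alpha^{25}\beta^{17}.\]
Raising the bound for $\M^{19}$ to the power $24$ and substituting, we get
\[\M^{393}\lessapprox K^{798}\alpha^{175}\beta^{263}N^{-264}.\]

Finally, take $t=44/393$ in (\ref{Mlower}) and raise it to the power $393$. Together with the last estimate and $\alpha\beta\lessapprox N^{-1}$, this gives
\[1\lessapprox K^{4728}(\alpha\beta)^{1136}N^{-264}\lessapprox K^{4728}N^{-1400}.\]
Hence $K\gtrapprox N^{175/591}$.
\end{proof}

\begin{remark}
Theorem \ref{main} holds for $A+f(A)$ for every quadratic $f(y)=uy^2+vy+w$, and in particular for $A-A^2$. Indeed, $A+f(A)$ is an affine image of $A'+A'^2$, where $A'=uA+v/2$.

The theorem also holds for all finite $A\subset\mathbb C$. By \cite{VWW}, for arbitrarily large $p$ there is a ring homomorphism $\mathbb Z[A]\to\Fp$ that is injective on $A$, and such a map cannot enlarge $A+A^2$.
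\end{remark}

\begin{remark}\label{short}
The Garaev--Chang example, as adapted in \cite{HLS}, gives sets of size about $p^{1/2}$ with $|A+A^2|\lesssim|A|^{3/2}$. So the best exponent in Theorem \ref{main} lies between $766/591$ and $3/2$. We have not determined it.

One loss in our argument is that Theorem \ref{energies}(3) bounds the fourth moment of $\rho_A$ but not that of $\rho_B$. The weaker fifth moment estimate stands in for the missing bound. By (\ref{Mlower}), the estimate $\M\lessapprox N^{-2/3}$ would give the exponent $13/10$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bl} T. F. Bloom, \emph{Control and its applications in additive combinatorics}, arXiv:2501.09470.

\bibitem{RSP} \emph{Bounds for the real sum-product exponent}, preprint, arXiv:2612.49722.

\bibitem{Cu} A. Cushman, \emph{A note on the sum-product problem and the convex sumset problem}, arXiv:2512.13849.

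\bibitem{ENR} G. Elekes, M. B. Nathanson and I. Z. Ruzsa, \emph{Convexity and sumsets}, J. Number Theory 83 (2000).

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. 181 (2015).

\bibitem{HLS} D. Hart, L. Li and C.-Y. Shen, \emph{Fourier analysis and expanding phenomena in finite fields}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{Ko} J. Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}, Adv. Math. 271 (2015).

\bibitem{LQ} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.

\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{LRN} L. Li and O. Roche-Newton, \emph{Convexity and a sum-product type estimate}, Acta Arith. 156 (2012).

\bibitem{MW} M. Makhul and A. Warren, \emph{Point-curve incidences over arbitrary fields}, arXiv:2612.28842.

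\bibitem{Ma} S. Mathialagan, \emph{On bipartite distinct distances in the plane}, Electron. J. Combin. 28 (2021).

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{PS} J. Pach and M. Sharir, \emph{On the number of incidences between points and curves}, Combin. Probab. Comput. 7 (1998).

\bibitem{PSTX} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, \emph{Quadratic distances in even dimensions over prime fields}, arXiv:2610.01795. (Another version is titled \emph{Distance conjectures via incidence theorems}.)

\bibitem{PVZ} T. Pham, L. A. Vinh and F. de Zeeuw, \emph{Three-variable expanding polynomials and higher-dimensional distinct distances}, Combinatorica 39 (2019).

\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).

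\bibitem{Pu} P. Pudl\'ak, \emph{On explicit Ramsey graphs and estimates of the number of sums and products}, in Topics in Discrete Mathematics, Springer, 2006.

\bibitem{RS} M. Rudnev and S. Stevens, \emph{An update on the sum-product problem}, Math. Proc. Cambridge Philos. Soc. 173 (2022).

\bibitem{SS} T. Schoen and I. D. Shkredov, \emph{On sumsets of convex sets}, Combin. Probab. Comput. 20 (2011).

\bibitem{SW} S. Stevens and A. Warren, \emph{On sum sets and convex functions}, Electron. J. Combin. 29 (2022).

\bibitem{VWW} V. H. Vu, M. M. Wood and P. M. Wood, \emph{Mapping incidences}, J. Lond. Math. Soc. 84 (2011).

\bibitem{Z1} Y. Zhi, \emph{Incidence methods for algebraic expanders over arbitrary fields}, arXiv:2611.24034.

\bibitem{Z2} Y. Zhi, \emph{Expansion estimates via double-popular-sum methods and weighted collisions}, arXiv:2612.25515.

\end{thebibliography}

\end{document}
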